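\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ddef}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\kx}{k[{\bf x}]}
\newcommand{\N}{{\bf N}}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\newcommand{\lcm}{\mathop{\rm lcm}\nolimits}

\begin{document}

\title{Automorphisms of a polynomial ring which admit reductions of types II and III}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To produce Shestakov-Umirbaev reductions of type I, Kuroda constructed tame automorphisms $(h_1,h_2,h_3)$ of degrees $(2m,(2p+1)m,m)$ for which $h_2^2-h_1^{2p+1}$ has degree $2pm+p+1$. For $p=1$, we prove that the value $2m+2$ is optimal among tame automorphisms, and we construct wild automorphisms for which it drops to $(4m+8)/3$. It follows that automorphisms admitting reductions of types II and III exist, and that none of them is tame. For general $p$, we give tame automorphisms in which the term $p+1$ is replaced by $O(\sqrt p)$.
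\end{abstract}

\section{Introduction}

Throughout, $\kx=k[x_1,x_2,x_3]$ is the polynomial ring over a field $k$ of characteristic zero, and $\N=\{1,2,\ldots\}$. An automorphism $F$ of $\kx$ is written as the triple $(f_1,f_2,f_3)$ of the images of the variables, and $\deg F$ is the sum of the total degrees $\deg f_i$. We call $F$ {\it tame} if it is a composite of affine automorphisms and of automorphisms adding to one variable a polynomial in the other two. Otherwise $F$ is {\it wild}.

We write $\bar f$ for the highest homogeneous part of $f$, and $f\approx g$ if $f/g\in k^*$. A polynomial $h$ is {\it reducible over} a subalgebra $A$ if $\deg(h-\phi)<\deg h$ for some $\phi\in A$. If some $f_i$ is reducible over the algebra generated by the other two components, then $F$ admits an {\it elementary reduction}. Finally, we put
$$
\br fg=\deg df\wedge dg=2+\max_{i<j}\ \deg\left(\frac{\partial f}{\partial x_i}\frac{\partial g}{\partial x_j}-\frac{\partial f}{\partial x_j}\frac{\partial g}{\partial x_i}\right).
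$$
This number is denoted by $\deg[f,g]$ in \cite{SU1,SU2}. It is at most $\deg f+\deg g$.

The proof of Nagata's conjecture by Shestakov-Umirbaev \cite{SU1,SU2} rests on the following theorem: a tame $F$ with $\deg F>3$ admits an elementary reduction or a reduction of one of four types I--IV. We recall the last three types.

\begin{ddef}[{\cite[Definitions 2--4]{SU2}}]\label{def}
Let $F=(f_1,f_2,f_3)$ be an automorphism, whose components may be permuted, with $\deg f_1=2l$. Suppose that
$$
g_1=f_1-\beta f_3,\qquad g_2=f_2-\gamma f_3-\alpha f_3^2,\qquad g_3=\sigma f_3+\phi,
$$
where $\alpha,\beta,\gamma\in k$, $\sigma\in k^*$ and $\phi\in k[g_1,g_2]\setminus k$. Suppose also that $\deg g_1=2l$, $\deg g_2=3l$, that $\bar g_1$ and $\bar g_2$ are algebraically dependent, and that $\br{g_1}{g_3}<3l+\br{g_1}{g_2}$.

(i) $F$ admits a {\it reduction of type II} if $\deg f_2=3l$, $3l/2<\deg f_3\le 2l$, $\bar f_1\not\approx\bar f_3$, $\alpha=0$, $(\beta,\gamma)\ne(0,0)$ and $\deg g_3<\deg f_3$.

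(ii) Assume that $\deg g_3\le 3l/2$, and that either $\deg f_2=3l$ and $l<\deg f_3\le 3l/2$, or $5l/2<\deg f_2\le 3l$ and $\deg f_3=3l/2$. Then $F$ admits a {\it reduction of type III} if $(\alpha,\beta,\gamma)\neq(0,0,0)$ and $\deg g_3<l+\br{g_1}{g_2}$. It admits a {\it reduction of type IV} if $\deg(g_2-\mu g_3^2)\le 2l$ for some $\mu\in k^*$.
\end{ddef}

Tame automorphisms admitting reductions of type I were found by Shestakov-Umirbaev \cite{SU2} and van den Essen--Makar-Limanov--Willems \cite{EMW}. Kuroda \cite[Theorem 2.2]{K1} obtained them for every possible ratio of degrees. For $p,q\in\N$ and $m=pq+p+q$, he constructed a tame automorphism $(h_1,h_2,h_3)$ which, after rescaling $h_1$ and $h_2$, satisfies
\begin{equation}\label{eq:K}
(\deg h_1,\deg h_2,\deg h_3)=(2m,(2p+1)m,m),\quad \deg(h_2^2-h_1^{2p+1})=2pm+p+1.
\end{equation}
For $p=1$, the last degree exceeds $\deg h_1$ by only two. Kuroda asked whether two components $f,g$ of an automorphism can satisfy $\deg f:\deg g=2:3$ and $\deg(f^3+g^2)\le\deg f$ \cite[Question 4.1]{K1}, and showed that types II--IV require such a pair. Later he proved that no tame automorphism admits a reduction of type IV \cite{K3}. The existence of reductions of types II and III was asked in \cite{SU2}; see also \cite{U,K3,SC}. To our knowledge it has remained undecided, both for tame and for arbitrary automorphisms. In particular, these types are still covered by the reformulations of the theory in \cite{L} and \cite{K5}.

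In this paper we improve (\ref{eq:K}) and settle these problems. Theorem~\ref{thm:wild} gives automorphisms of degrees $(2m,3m,m)$ with $\deg(h_2^2-h_1^3)$ as small as $(4m+8)/3$. This answers Kuroda's question affirmatively, and yields reductions of types II and III. Theorem~\ref{thm:tame} shows that a tame automorphism cannot go below $2m+2$. Hence types II, III and IV can all be deleted from the theorem of Shestakov-Umirbaev. Theorem~\ref{thm:allp} extends (\ref{eq:K}) within the tame automorphisms, and lowers the term $p+1$ for every $p\ge3$.

\section{Automorphisms admitting reductions of types II and III}\label{sect:main}

We begin with the counterpart of \cite[Lemma 2.1]{K1} for types II and III.

\begin{lem}\label{lem:types}
Let $(h_1,h_2,h_3)$ be an automorphism of degrees $(2m,3m,m)$, and assume that $P=h_2^2-h_1^3$ satisfies $m<\deg P<2m$. Then the automorphism $(h_1+h_3+P,\,h_2,\,h_3+P)$ admits a reduction of type II if $\deg P>3m/2$, and of type III if $\deg P\le 3m/2$.
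\end{lem}

\begin{proof}
The degrees of the new automorphism are $(2m,3m,\deg P)$. In Definition~\ref{def}, take $l=m$, $\alpha=\gamma=0$, $\beta=\sigma=1$ and $\phi=-P$. Then $g_i=h_i$ for each $i$. We have $\bar h_2^2=\bar h_1^3$ and $\br{h_1}{h_3}\le3m<3m+\br{h_1}{h_2}$. The remaining conditions hold because $\deg h_3=m<\deg P<2m$.
\end{proof}

Now define
\begin{equation}\label{eq:urvw}
\begin{gathered}
u=3(x_2x_3-x_1^2),\qquad r=x_1u+x_2^2,\\
v=x_3u^2+2x_1x_2u+x_2^3,\qquad w=(v^2-r^3)/u .
\end{gathered}
\end{equation}
Since $v\equiv x_2^3$ and $r\equiv x_2^2$ modulo $u$, the quotient $w$ is a polynomial. The degrees of $u,r,v,w$ are $2,3,5,8$. Let $D_1$ and $D_2$ be the derivations of $\kx$ given by the Jacobian determinants
$$
D_1(f)=\frac{\partial(u,v,f)}{\partial(x_1,x_2,x_3)},\qquad
D_2(f)=\frac{\partial(v,w,f)}{\partial(x_1,x_2,x_3)}.
$$
They are locally nilpotent, as we check in Section~\ref{sect:degrees}. Derivations of this kind come from Freudenburg's local slice construction \cite{F}, and closely related families are studied in \cite[Chapter 7]{K4}. For $a,b\in\N$, we obtain automorphisms
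$$
F_1=\exp(u^{a-1}v^{b-1}D_1),\qquad F_2=\exp(v^{a-1}w^{b-1}D_2).
$$
We compose them with the tame automorphism
$$
G=\left(x_3^2+2x_1,\ x_3^3+3x_1x_3+\tfrac32x_2,\ x_3\right),
$$
which is, up to scaling, the one used in \cite{K1} for $p=1$.

\begin{thm}\label{thm:wild}
Let $a,b\in\N$ and $i\in\{1,2\}$. The automorphism $F_i\circ G=(h_1,h_2,h_3)$ has degrees $(2m,3m,m)$, where
\begin{align*}
m&=12a+30b-19,&\deg(h_2^2-h_1^3)&=(3m+5)/2&&\text{if }i=1,\\
m&=105a+168b-71,&\deg(h_2^2-h_1^3)&=(4m+8)/3&&\text{if }i=2.
\end{align*}
\end{thm}

For example, $a=b=i=1$ gives $\deg h_1=46$, $\deg h_2=69$ and $\deg(h_2^2-h_1^3)=37$. In every case, the pair $(-h_1,h_2)$ answers \cite[Question 4.1]{K1}.

Our second result needs some terminology. Let $f,g\in\kx$ be algebraically independent. As in \cite{SU1}, we single out the pairs with $\bar f\notin k[\bar g]$ and $\bar g\notin k[\bar f]$, and call them {\it reduced}. For a nonzero $\phi=\sum c_{ij}f^ig^j$, let $V(\phi)$ be the maximum of $\deg f^ig^j$ over $c_{ij}\ne0$. We say that $\phi$ is {\it cancelling} if $\deg\phi<V(\phi)$. If $\phi$ is not cancelling, then $\bar\phi\in k[\bar f,\bar g]$.

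\begin{thm}\label{thm:tame}
Let $(f,g,h)$ be a tame automorphism such that $(f,g)$ is reduced. Then every cancelling $\phi\in k[f,g]$ satisfies
$$
\deg\phi\ge\min\{\deg f,\deg g\}+2.
$$
In particular, if $\deg f:\deg g=2:3$, then $\deg(g^2-cf^3)\ge\deg f+2$ for each $c\in k$.
\end{thm}

By (\ref{eq:K}) with $p=1$, the bound is attained.

\begin{cor}
{\rm (i)} There exist automorphisms of $\kx$ admitting reductions of type II, and automorphisms admitting reductions of type III.

{\rm (ii)} No tame automorphism admits a reduction of type II, III or IV. Hence every tame $F$ with $\deg F>3$ admits an elementary reduction or a reduction of type I.
\end{cor}

\begin{proof}
(i) Apply Lemma~\ref{lem:types} to Theorem~\ref{thm:wild}. The case $i=1$ gives type II, since $m\ge23$. The case $i=2$ gives type III, since $m\ge202$.

(ii) If $F$ in Definition~\ref{def} is tame, so is $(g_1,g_2,g_3)$. For type II, we have $\bar\phi\approx\bar f_3\not\approx\bar g_1$ and $0<\deg\phi\le2l$. For types III and IV, we have $0<\deg\phi\le3l/2$. In each case $\bar\phi\notin k[\bar g_1,\bar g_2]$, so $\phi$ is cancelling. As $\deg\phi\le\deg g_1$, this contradicts Theorem~\ref{thm:tame}.
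\end{proof}

The case of type IV is due to Kuroda \cite{K3}, whose main theorem we use in proving Theorem~\ref{thm:tame}. Our last result concerns all values of $p$.

\begin{thm}\label{thm:allp}
Let $p,q,l\in\N$ with $l\le p+1$. Write $p+1=le+\rho$ with $0\le\rho<l$, and put $m=l(pq+p+q)$. For each integer $d$ with $\max\{l+1,e+\rho\}\le d\le m$, there is a tame automorphism $(h_1,h_2,h_3)$ of degrees $(2m,(2p+1)m,m)$ such that
$$
\deg(h_2^2-h_1^{2p+1})=2pm+d.
$$
\end{thm}

The choice $l=1$, $d=p+1$ is (\ref{eq:K}). The choice $l=2$ allows $d\le p$ whenever $p\ge3$, and $l=\lceil\sqrt{p+1}\,\rceil$ allows $d=2l-1$. For $d<m$, \cite[Lemma 2.1]{K1} turns these into tame automorphisms of degrees $(2m,(2p+1)m,2pm+d)$ admitting reductions of type I.

\section{Computation of the degrees}\label{sect:degrees}

We shall use twice the following identity, in which $I=ys-x^2$:
\begin{equation}\label{eq:P}
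\left(s^3+3xs+\tfrac32y\right)^2-(s^2+2x)^3=3I(s^2+3x)+x^3+\tfrac94y^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:wild}]
From (\ref{eq:urvw}) we get
\begin{equation}\label{eq:rel}
uw=v^2-r^3,\quad x_2v=r^2+\tfrac13u^3,\quad x_1u=r-x_2^2,\quad x_2x_3=x_1^2+\tfrac13u.
\end{equation}
Put $\omega=dx_1\wedge dx_2\wedge dx_3$. Differentiating the second and third relations gives
$$
x_2\,du\wedge dv\wedge dr=-v\,du\wedge dx_2\wedge dr=-uv\,du\wedge dx_2\wedge dx_1=3x_2uv\,\omega.
$$
The first relation then gives $u\,dv\wedge dw\wedge dr=w\,du\wedge dv\wedge dr=3uvw\,\omega$. Hence $D_1(r)=3uv$ and $D_2(r)=3vw$. So $D_1$ and $D_2$ are locally nilpotent on
$$
B_1=k[u^{\pm1},v^{\pm1},r]\quad\text{and}\quad B_2=k[v^{\pm1},w^{\pm1},r],
$$
respectively. To see that they are locally nilpotent on $\kx$, we show that $\kx\subset B_i$.

By (\ref{eq:rel}) and the definition of $v$, the ring $B_1$ contains $x_2$, $x_1$ and $x_3$ in turn. The ring $B_2$ contains $u$ and $x_2$. It contains $x_1$, because
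$$
v^2ux_1=v^2r-\left(r^2+\tfrac13u^3\right)^2=u\left(rw-\tfrac23r^2u^2-\tfrac19u^5\right).
$$
Therefore it contains $x_2x_3$ and $u^2x_3$. The ideal $(x_2,u)$ of $B_2$ contains $r^2$, hence also the unit $v^2=r^3+uw$. Thus $(x_2,u^2)=B_2$, and so $x_3\in B_2$.

Let $X,Y,Z,U,R$ be the images of $x_1,x_2,x_3,u,r$ under $F_i$, and put $N=\deg R$. For $i=1$, the elements $u,v$ are fixed, and $R=r+3u^av^b$, so $N=2a+5b\ge7$. For $i=2$, the elements $v,w$ are fixed, and $R=r+3v^aw^b$, so $N=5a+8b\ge13$. Apply $F_i$ to the relations (\ref{eq:rel}), omitting the first if $i=1$. On each right-hand side the two terms have different degrees, and we find successively
$$
\begin{array}{c|cccc}
 &\deg U&\deg Y&\deg X&\deg Z\\ \hline
i=1&2&2N-5&4N-12&6N-19\\
i=2&3N-8&9N-29&15N-50&21N-71
\end{array}
$$
Thus $\deg Z=m$. Since $\deg Y<\deg X<m$, the degrees of $(h_1,h_2,h_3)$ are $(2m,3m,m)$.

By (\ref{eq:P}), the polynomial $P=h_2^2-h_1^3$ equals $Z^2U+X^3+3XU+\frac94Y^2$. Using $YZ=X^2+U/3$ and $XU+Y^2=R$, we obtain
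$$
Y^2P=X^3R+\tfrac23X^2U^2+\tfrac19U^3+3XUY^2+\tfrac94Y^4 .
$$
The last four terms have degree at most $4\deg Y$, which is less than $\deg X^3R$ by the table. Hence $\deg P=3\deg X+N-2\deg Y$. This is $9N-26=(3m+5)/2$ for $i=1$, and $28N-92=(4m+8)/3$ for $i=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:allp}]
We modify the construction of \cite{K1}. Put $s=2p+1$, $c_i=\binom{s/2}{i}$ and $C=c_{p+1}$. Define
$$
Y=x_2+x_1^l,\quad X=x_1+Y^{q+1},\quad Z=x_3+x_2^{d-l}+C\,\frac{X^{p+1}-x_1^\rho(-x_2)^e}{Y}.
$$
The fraction is a polynomial, since $X\equiv x_1$ and $-x_2\equiv x_1^l$ modulo $Y$. Passing through $(x_1,Y,x_3)$ and $(x_1,Y,Z)$, we see that $(X,Y,Z)$ is tame. The polynomial
$$
J=YZ-CX^{p+1}=(x_2+x_1^l)(x_3+x_2^{d-l})-Cx_1^\rho(-x_2)^e
$$
has degree $d$, because the monomial $x_1^lx_2^{d-l}$ is not cancelled. We have $\deg Y=l$, $\deg X=(q+1)l$ and $\deg X^{p+1}=m+l>d$. Hence $\deg Z=m$. Note that $\deg XY\le m$. Therefore
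$$
(h_1,h_2,h_3)=\Bigl(Z^2+X,\ Y+\sum_{i=0}^pc_iX^iZ^{s-2i},\ Z\Bigr)
$$
is a tame automorphism of degrees $(2m,sm,m)$.

Now $(\sum_{i\le p}c_it^i)^2\equiv(1+t)^s-2Ct^{p+1}$ modulo $t^{p+2}$. So $h_2^2-h_1^s-2Z^{2p}J$ is a linear combination of
$$
Y^2,\qquad YX^iZ^{s-2i}\ \ (1\le i\le p),\qquad X^iZ^{2s-2i}\ \ (p+2\le i\le s).
$$
Each of these has degree at most $\deg XY+(2p-1)m\le2pm$. Hence $\deg(h_2^2-h_1^s)=2pm+d$.
\end{proof}

\section{Proof of the lower bound}\label{sect:bound}

This section is devoted to Theorem~\ref{thm:tame}. The letters used for the constructions above now take new meanings. For $\phi\in k[p,q]$, we write $\phi_q$ for the partial derivative with respect to $q$. Then $dp\wedge d\phi=\phi_q\,dp\wedge dq$. We use freely that two algebraically dependent homogeneous polynomials of the same degree are proportional.

The first lemma is a form of the Shestakov-Umirbaev inequality \cite[Theorem 3]{SU1}. We include the short proof, which follows \cite{K2} and \cite[Section 3]{K3}. Put
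$$
\Lambda(p,q)=\lcm(\deg p,\deg q)-\deg p-\deg q+\br pq .
$$

\begin{lem}\label{lem:ineq}
Let $(p,q)$ be a reduced pair, $\phi\in k[p,q]$ a cancelling element, and $L=\lcm(\deg p,\deg q)$. Then $\bar q^{\,i}\approx\bar p^{\,j}$, where $i=L/\deg q$ and $j=L/\deg p$ are coprime and at least two. Moreover, there is $\mu\in\N$ such that $V(\phi)\ge\mu L$ and
$$
\deg\phi\ge V(\phi)-\mu L+\mu\Lambda(p,q)\ge\Lambda(p,q)>\br pq,\qquad\deg\phi_q\ge\deg q.
$$
\end{lem}

\begin{proof}
Let $\Phi(p,q)$ be the sum of the terms of $\phi$ of degree $V=V(\phi)$. Over the algebraic closure of $k$, the polynomial $\Phi(S,T)$ is a monomial times a product of binomials $T^i-\lambda S^j$. One of these vanishes at $(\bar p,\bar q)$, so $\bar q^{\,i}\approx\bar p^{\,j}$. Since the pair is reduced, $i,j\ge2$. Hence $L>\deg p+\deg q$, that is, $\Lambda(p,q)>\br pq$.

Let $\mu$ be the multiplicity of this binomial in $\Phi$. Then $V\ge\mu L$, and $\partial^\mu\phi/\partial q^\mu$ has degree exactly $V-\mu\deg q$. For $\psi\in k[p,q]$, the equality $dp\wedge d\psi=\psi_q\,dp\wedge dq$ gives $\deg\psi\ge\deg\psi_q+\br pq-\deg p$. Applying this $\mu$ times gives the bound for $\deg\phi$. Applying it $\mu-1$ times gives
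$$
\deg\phi_q\ge V-\mu L+(\mu-1)\Lambda(p,q)+L-\deg q\ge\deg q. \qedhere
$$
\end{proof}

\begin{lem}\label{lem:three}
Let $(f,g,h)$ be an automorphism.

{\rm (i)} The maximum of $\deg f+\br gh$, $\deg g+\br fh$ and $\deg h+\br fg$ is attained at least twice.

{\rm (ii)} $\br fg+\br fh\ge\deg f+3$.
\end{lem}

\begin{proof}
Part (i) is \cite[Lemma 5]{SU1}; see also \cite[Theorem 5.2]{K2}. For (ii), let subscripts denote partial derivatives in the $x_i$. We may assume that $\deg f_1=\deg f-1$. If $\Delta\in k^*$ is the Jacobian of $(f,g,h)$, then
$$
f_1\Delta=(f_1g_2-f_2g_1)(f_1h_3-f_3h_1)-(f_1g_3-f_3g_1)(f_1h_2-f_2h_1).
$$
Thus $\deg f-1\le\br fg+\br fh-4$.
\end{proof}

Call a tame automorphism $(f,g,z)$ {\it critical} if, for some $n\in\N$,
$$
\deg f=2n,\qquad\deg g=3n,\qquad\deg(g^2-f^3)\le2n+1.
$$
The next lemma adapts an argument of \cite[Section 4]{K1}.

\begin{lem}\label{lem:normal}
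Let $(p,q,y)$ be a tame automorphism with $(p,q)$ reduced. If some cancelling $\phi\in k[p,q]$ has degree at most $\min\{\deg p,\deg q\}+1$, then there is a critical automorphism of degree $\deg(p,q,y)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:ineq}, we may write $\deg p=in$ and $\deg q=jn$ with $2\le i<j$ coprime. Then
$$
(ij-i-j)n+2\le\Lambda(p,q)\le\deg\phi\le in+1,
$$
which forces $(i,j)=(2,3)$. As $\Lambda(p,q)\ge n+2$, the same lemma gives $\mu=1$ and $6n\le V(\phi)<7n$. So $V(\phi)=6n$. Thus $\phi$ is a linear combination of $q^2,p^3,pq,p^2,q,p,1$ in which the first two coefficients are nonzero. Completing the square and the cube, and rescaling, we find $f\in k^*p+k$ and $g\in k^*q+kp+k$ with $\phi\in k^*(g^2-f^3)+kf+k$. Then $(f,g,y)$ is critical.
\end{proof}

It therefore suffices to prove that critical automorphisms do not exist. {\it From now on, we suppose that they do, and let $M$ be the least degree of a critical automorphism.} We rely on Kuroda's version of the theorem of Shestakov-Umirbaev, for the total degree.

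\begin{thm}[{\cite[Theorem 2.1 and Property (P6)]{K3}}]\label{thm:SU}
Let $U$ be a tame automorphism with $\deg U>3$ which admits no elementary reduction. After permuting the components of $U=(u_1,u_2,u_3)$, there exist
$$
g_1=u_1+\alpha u_3^2+\gamma u_3,\qquad g_2=u_2+\alpha'u_3,\qquad g_3=u_3+\phi,
$$
with $\alpha,\alpha',\gamma\in k$ and $\phi\in k[g_1,g_2]$, such that $\deg(g_1,g_2,g_3)<\deg U$ and

{\rm (1)} $\deg u_1\le\deg g_1$ and $\deg u_2=\deg g_2$;

{\rm (2)} $\bar g_1^2\approx\bar g_2^s$ for some odd $s\ge3$;

{\rm (3)} $\deg g_3<\deg u_3\le\deg g_1$ and $\bar u_3\notin k[\bar g_1,\bar g_2]$;

{\rm (4)} $\deg g_3<\deg g_1-\deg g_2+\br{g_1}{g_2}$.
\end{thm}

\begin{lem}\label{lem:abc}
Let $U$ be a tame automorphism with $3<\deg U\le M$. After permuting the components of $U=(u_1,u_2,u_3)$, one of the following holds.

{\rm (a)} $\bar u_3\in k[\bar u_1,\bar u_2]$.

{\rm (b)} The pair $(u_1,u_2)$ is reduced, $\bar u_3=\bar\phi$ for a cancelling $\phi\in k[u_1,u_2]$, and $\deg u_3>\min\{\deg u_1,\deg u_2\}$. In particular, $\deg u_3\ge\Lambda(u_1,u_2)>\br{u_1}{u_2}$.

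{\rm (c)} $\deg u_2<\deg u_3\le\deg u_1<\deg u_2+\deg u_3$, the number $\deg u_2$ does not divide $\deg u_1$, and $\br{u_2}{u_1}=\br{u_2}{u_3}$.
\end{lem}

\begin{proof}
Assume that (a) fails for every ordering. Then all pairs of components are reduced. If $\deg(u_3-\phi)<\deg u_3$ with $\phi\in k[u_1,u_2]$, then $\phi$ is cancelling. Since $\deg(u_1,u_2,u_3-\phi)<M$, Lemma~\ref{lem:normal} gives (b).

So assume that $U$ admits no elementary reduction, and apply Theorem~\ref{thm:SU}. Write $\deg g_2=2\delta$ and $\deg g_1=s\delta$. By (3), $\phi$ is cancelling and has degree $\deg u_3$. As $(g_1,g_2,g_3)$ is tame of degree less than $M$, Lemmas~\ref{lem:normal} and \ref{lem:ineq} give
$$
\deg u_3>2\delta\quad\text{and}\quad\deg u_3>(s-2)\delta.
$$
Adding these, we get $\deg u_3^2>s\delta$. Hence $\alpha=\alpha'=0$ by (1). Then $\gamma\ne0$, since there is no elementary reduction. Also $\deg u_1=s\delta$, since otherwise $\bar u_3\approx\bar g_1$. This proves the assertions of (c) on the degrees.

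Finally, $du_2\wedge du_3=dg_2\wedge dg_3-\phi_{g_1}\,dg_2\wedge dg_1$. The last term has degree at least $s\delta+\br{g_1}{g_2}$ by Lemma~\ref{lem:ineq}, and this exceeds $\br{g_2}{g_3}$ by (4). Hence $\br{u_2}{u_3}>\br{g_2}{g_1}=\br{u_2}{u_1+\gamma u_3}$, which forces $\br{u_2}{u_1}=\br{u_2}{u_3}$.
\end{proof}

In (a) and (b), the component $u_3$ is reducible over $k[u_1,u_2]$. In (c), the component $u_2$ is the unique one of least degree. The following descent is the heart of the proof.

\begin{lem}\label{lem:key}
No tame automorphism $(p,q,y)$ of degree at most $M$ satisfies the following conditions, where $t=\deg y-\deg q$.

{\rm (O1)} The pair $(p,q)$ is reduced, and $\deg p<\deg q$.

{\rm (O2)} $t<\deg q$, and $t\notin\{0,\deg p,2\deg p,\ldots\}$.

{\rm (O3)} $\br py=\br pq+t>\deg q$.

{\rm (O4)} $y$ is reducible over $k[p,q]$, or $\br qy=\br py+\deg q-\deg p$.
\end{lem}

\begin{proof}
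Given such a triple, we construct another one whose third component is reducible over the algebra generated by the first two. The degree will not increase, and will decrease if $y$ is reducible. Iterating then gives a contradiction.

Put $e=\deg q-\deg p$. Let $y'=y-B$ have least degree among the elements of $y+k[p,q]$, where we take $B=0$ if $y$ is not reducible. We claim that
\begin{equation}\label{eq:claim}
\br p{y'}>\deg q,\qquad\br p{y'}\ne\br pq,\qquad\br q{y'}=\br p{y'}+e.
\end{equation}
This is clear if $B=0$. Otherwise $\deg B=\deg y>\deg y'$, and we use
$$
dp\wedge dy'=dp\wedge dy-B_q\,dp\wedge dq .
$$
If $B$ is not cancelling, then $V(B)=\deg q+t<2\deg q$. So $B_q$ lies in $k[p]$ and has degree at most $t$. By (O2), its degree is less than $t$, and hence $\br p{y'}=\br py\neq\br pq$. If $B$ is cancelling, then $\deg B_q\ge\deg q>t$ by Lemma~\ref{lem:ineq}. Hence $\br p{y'}$ exceeds both $\br py$ and $\br pq$. In either case, the first two assertions of (\ref{eq:claim}) hold, and
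$$
\deg y'+\br pq<\deg y+\br pq=\deg q+\br py\le\deg q+\br p{y'}.
$$
The third assertion now follows from Lemma~\ref{lem:three}(i).

Apply Lemma~\ref{lem:abc} to $(p,q,y')$. Since $y'$ is not reducible, (\ref{eq:claim}) excludes (b). It also excludes (c), where $u_2$ would be $p$ or $y'$. So $\bar q\in k[\bar p,\bar y']$ or $\bar p\in k[\bar q,\bar y']$. Note that $\deg y'\ge\br p{y'}-\deg p>e$.

In the first case, $\deg py'>\deg q$ shows that $\bar q=\lambda(\bar y')^i+\lambda'\bar p^{\,j}$ with $\lambda,\lambda'\in k$. Here $\lambda\ne0$ by (O1), and $i\ge2$ because $y'$ is not reducible. Thus $e<\deg y'\le\frac12\deg q$, so $\frac12\deg q<\deg p<\deg q$ and $\lambda'=0$. In the second case, $\bar p\approx(\bar y')^i$ with $i\ge2$. In both cases $0<e<\deg y'<\deg p$, and therefore $\deg y'$ divides exactly one of $\deg p$ and $\deg q$.

In the first case we take the triple $(y',p,q)$, for which $t$ becomes $e$. In the second case we take $(y',q,p)$, for which $t$ becomes $-e$. Conditions (O1) and (O2) hold by the preceding paragraph, and (O3) holds by (\ref{eq:claim}). The third component is reducible over $k[y']$, which gives (O4).
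\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Let $(f,g,z)$ be critical of degree $M$, with $\deg f=2n$. Put $P=g^2-f^3$, $c=\deg z$ and $\beta=\br fz$. We have $\bar g^2=\bar f^3$. By minimality, $z$ is not reducible over $k[f,g]$. From $2g\,df\wedge dg=df\wedge dP$ and Lemma~\ref{lem:three}(ii), we get
\begin{equation}\label{eq:beta}
\br fg\le n+1,\qquad\beta\ge n+2.
\end{equation}

{\it Step 1: $c<2n$.}
Suppose that $c\ge2n$, and apply Lemma~\ref{lem:abc} to $(f,g,z)$. Case (a) would give $\bar z\approx\bar f$ or $\bar z\approx\bar g$, making $z$ reducible. In case (c) we would have $u_2=f$, contrary to (\ref{eq:beta}). In case (b) we must have $u_3=g$. With $L=\lcm(2n,c)$, this gives $3n\ge\Lambda(f,z)>L-c-n$. By Lemma~\ref{lem:ineq}, $L\ge2c$ and $c\neq2n$. Since $L-c<4n$, it follows that $L=2c$ and $c=3n$. Then $\bar z^2\approx\bar f^3=\bar g^2$, and $z$ is reducible after all.

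Thus $c<2n$. In the equality $2g\,dg\wedge dz=3f^2df\wedge dz+dP\wedge dz$, the last term has degree less than $4n+\beta$. Hence
\begin{equation}\label{eq:gz}
\br gz=\beta+n>2n .
\end{equation}

{\it Step 2: $\bar f\in k[\bar z]$.}
Suppose not, and apply Lemma~\ref{lem:abc} to $(f,g,z)$ again. By (\ref{eq:gz}), case (c) is impossible, and so is (b) with $u_3=f$. Case (a) with $u_3=f$ is excluded by assumption. So (a) or (b) holds with $u_3=g$, and $g$ is reducible over $k[f,z]$.

Moreover, $\bar f$ and $\bar z$ are algebraically dependent. In case (b) this is Lemma~\ref{lem:ineq}. In case (a) it holds because $\bar f^3$ is a square in $k[\bar f,\bar z]$. Since $\bar f\notin k[\bar z]$, it follows that $c$ does not divide $n$. By (\ref{eq:gz}), the triple $(z,f,g)$ then satisfies (O1)--(O4) with $t=n$. This contradicts Lemma~\ref{lem:key}.

Thus $\bar f\approx\bar z^{\nu}$, where $\nu=2n/c\ge2$. Let $x=f-A$ have least degree among the elements of $f+k[z]$, and put $b=\deg x$. Then
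\begin{equation}\label{eq:x}
\bar x\notin k[\bar z],\qquad\br xz=\beta,\qquad n-c<\beta-c\le b<2n.
\end{equation}

{\it Step 3: $\nu$ is even.}
Suppose that $\nu$ is odd. Then $c\le2n/3$ and $b>c/2$, so the pair $(x,z)$ is reduced. Let $y=g-B$ have least degree among the elements of $g+k[x,z]$, with $B=0$ if $g$ is not reducible over $k[x,z]$.

We claim that $\deg B_x\ne n$. We may assume that $B\ne0$, so that $\bar B=\bar g$. As $c$ does not divide $3n$, the terms of $B$ of degree $V(B)$ involve $x$. Hence $V(B_x)=V(B)-b>n$. If $\deg B_x=n$, then $B_x$ is cancelling, and Lemma~\ref{lem:ineq} gives $n>\beta$. This is false, and the claim follows. From $dy\wedge dz=dg\wedge dz-B_x\,dx\wedge dz$ and (\ref{eq:gz}), we now get
$$
\br yz\ge\beta+n>2n>b,\qquad\deg y>2n-c\ge2c.
$$

Apply Lemma~\ref{lem:abc} to $(x,y,z)$. In (a) and (b), we cannot have $u_3=y$.

Suppose that $u_3=x$. Then (b) fails, since $\br yz>b$. In (a), we would have $\bar x\in k\bar y+k[\bar z]$, because $yz$ and $y^2$ have degree greater than $b$. Then $\bar x\in k[\bar z]$, or $y$ is reducible. Both are false.

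Suppose that $u_3=z$. Then (a) fails, since $\deg y>c$ and $(x,z)$ is reduced. In (b), we would have $b<c$ and $c\ge\Lambda(x,y)>\deg y-b>c$.

Finally, consider (c). We cannot have $u_2=z$, since $\br zx\ne\br zy$. If $u_2=x$, then $b<c$ and $\deg y<b+c<2c$, which is false. So every case is impossible.

{\it Step 4: new coordinates.}
Write $\nu=2j$, so that $n=jc$. As $(\bar g/\bar f)^2=\bar f$, we have $\bar g/\bar f\approx\bar z^j$. Hence $A=s^2+\rho$ for some $s,\rho\in k[z]$ with $\bar s=\bar g/\bar f$ and $\deg\rho\le n-c<b$. We replace $x$ by $(x+\rho)/2$, which preserves $b$ and (\ref{eq:x}). Then we define $y$ anew by the second of the equalities
$$
f=s^2+2x,\qquad g=s^3+3xs+\tfrac32y .
$$
The automorphism $(x,y,z)$ is tame. We have $\deg y<3n$, so $\deg(x,y,z)<M$.

Put $I=ys-x^2$. This is a nonconstant polynomial with a critical point over the algebraic closure of $k$, namely a point where $x=y=s=0$. Hence $\deg I\ge2$. By (\ref{eq:P}),
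$$
P=3I(s^2+3x)+x^3+\tfrac94y^2 .
$$
The first term has degree $\deg I+2n>\deg P$, so it must cancel against the others. If $\deg y+n>2b$, this degree is $\deg y+3n$, which exceeds both $3b$ and $2\deg y$. Hence $\deg y\le2b-n$. Then $2\deg y<3b$, and so $\deg I+2n=3b$. In particular $\deg I<2b$. We conclude that
\begin{equation}\label{eq:lead}
3b>2n,\qquad\bar y\bar s=\bar x^2,\qquad\deg y=2b-n.
\end{equation}

In the coordinates $x,y,z$, the partial derivatives of $P$ are
$$
P_x=-6xs^2+9ys-24x^2,\quad P_y=3g,\quad P_z=s_z(9ys^2-6x^2s+9xy).
$$
By (\ref{eq:lead}), their degrees are $2n+b$, $3n$ and $2n+2b-c$. Consider
$$
dP\wedge dz=P_x\,dx\wedge dz+P_y\,dy\wedge dz,\qquad dP\wedge dx=P_z\,dz\wedge dx+P_y\,dy\wedge dx .
$$
Since $\deg P\le2n+1$ and $\beta>c+1$, each left-hand side has smaller degree than the first term on its right. Therefore
\begin{equation}\label{eq:br}
\br xz=\beta,\qquad\br yz=\beta+b-n,\qquad\br xy=\beta+2b-n-c.
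\end{equation}

{\it Step 5: the contradiction.}
Assume first that $c$ divides $b$. Then $\bar x$ and $\bar z$ are algebraically independent by (\ref{eq:x}), and $\bar y\approx\bar x^2\bar z^{-j}$. So $\bar x,\bar y,\bar z$ are pairwise algebraically independent, and none lies in the algebra generated by the other two. Hence (a) and (b) of Lemma~\ref{lem:abc} fail for $(x,y,z)$. So does (c), because $c$ divides all three degrees. But $\deg(x,y,z)>3$, since $\bar x,\bar y,\bar z$ are algebraically dependent. This is a contradiction.

Assume next that $c$ does not divide $b$, and that $b>c$. By (\ref{eq:beta}), (\ref{eq:lead}) and (\ref{eq:br}), the triple $(z,x,y)$ satisfies (O1)--(O4) with $t=b-n$. This contradicts Lemma~\ref{lem:key}.

Assume finally that $b<c$. Then $n<2c$ by (\ref{eq:x}), so $n=c$. By (\ref{eq:lead}), we have $b/2<\deg y<b$ and $0<n-b<\deg y$. By (\ref{eq:beta}) and (\ref{eq:br}), the triple $(y,x,z)$ satisfies (O1)--(O4) with $t=n-b$. This again contradicts Lemma~\ref{lem:key}.

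Hence no critical automorphism exists, and Theorem~\ref{thm:tame} follows from Lemma~\ref{lem:normal}.
\end{proof}

\section{Remarks}

Step 4 explains the choice of $r$ in (\ref{eq:urvw}). To bring the right-hand side of (\ref{eq:P}) below degree $2\deg s+2$, the terms $3Is^2$ and $x^3$ must cancel. Since $ys$ and $x^2$ have the same highest part, this means that $3xI+y^2$ must have small degree, and this polynomial is $r$. The example of Kawanoue given in \cite[Section 4]{K1} uses (\ref{eq:P}) with $I=0$, which Step 4 shows to be impossible for components of an automorphism.

Let $m\ge3$ be odd. By Theorems~\ref{thm:tame} and \ref{thm:allp}, the values not exceeding $3m$ taken by $\deg(h_2^2-h_1^3)$ on tame automorphisms of degrees $(2m,3m,m)$ are exactly $2m+2,\ldots,3m$. For arbitrary automorphisms of degrees $(2m,3m,m)$, with $m$ varying, the infimum of $\deg(h_2^2-h_1^3)/m$ lies between $1$ and $4/3$, by Lemma~\ref{lem:ineq} and Theorem~\ref{thm:wild}. We do not know its value. Nor do we know whether a wild automorphism can admit a reduction of type IV.

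For $p\ge2$, we prove no lower bound matching Theorem~\ref{thm:allp}, and the following remains open.

\begin{quest}
Let $p\ge2$, and let $(h_1,h_2,h_3)$ be a tame automorphism with $\deg h_1=2m$ and $\deg h_2=(2p+1)m$. Is $\deg(h_2^2-h_1^{2p+1})$ always greater than $2pm$?
\end{quest}

\end{document}
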